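\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[margin=1.115in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\AT}{AT}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zk}{\mathbb{Z}_{(k)}}
\newcommand{\Hk}{\mathcal{H}_k}
\newcommand{\sm}{\setminus}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}
\setenumerate{label=\rm(\roman*)}

\begin{document}

\title[Alon--Tarsi number and maximum local edge-connectivity]{A Brooks-type theorem for the Alon--Tarsi number of graphs with maximum local edge-connectivity $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
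The maximum local edge-connectivity of a graph is the largest number of edge-disjoint paths joining two of its vertices. Bastida and Brettell (2026) showed that, for $k\ge3$, a $2$-connected graph with maximum local edge-connectivity $k$ is $k$-choosable unless it lies in the class $\Hk$ generated under Haj\'os joins by $K_{k+1}$ or, for $k=3$, by the odd wheels. We prove that every such graph outside $\Hk$ has Alon--Tarsi number at most $k$. In particular it is $k$-paintable, and we obtain a short new proof that it is $k$-choosable. We also show that the corresponding statement for DP-colouring is false for every $k\ge3$, but is true for simple $3$-connected graphs.
\end{abstract}

\maketitle

\section{Introduction}

For $k\ge 3$, Brooks' Theorem~\cite{Brooks} says that $K_{k+1}$ is the only connected simple graph of maximum degree at most $k$ that is not $k$-colourable. No further exception appears for several more demanding kinds of colouring. A graph is \emph{$k$-choosable} if it can be properly coloured from any lists of size $k$ assigned to its vertices. Vizing~\cite{Vizing} and Erd\H os, Rubin, and Taylor~\cite{ERT} proved Brooks' Theorem for choosability. Hladk\'y, Kr\'al', and Schauz~\cite{HKS} then proved it for the Alon--Tarsi number, which we now define.

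The \emph{graph polynomial} of $G$, defined up to sign, is
\[
P_G=\prod_{uv\in E(G)}(x_u-x_v).
\]
The \emph{Alon--Tarsi number} $\AT(G)$ is the least $k$ for which $P_G$ contains, with non-zero coefficient, a monomial whose exponents are all less than $k$. Alon and Tarsi~\cite{AT} showed that if $P_G$ contains $\prod_v x_v^{\alpha_v}$, then $G$ can be coloured from any lists with $|L(v)|>\alpha_v$. Schauz~\cite{Schauz} showed that this can even be done online, when the lists are revealed one colour at a time and each colour must be assigned before the next is seen. A graph that can be coloured online from lists of size $k$ is \emph{$k$-paintable}. Thus
\[
\AT(G)\le k\ \Longrightarrow\ G\text{ is $k$-paintable}\ \Longrightarrow\ G\text{ is $k$-choosable}\ \Longrightarrow\ G\text{ is $k$-colourable}.
\]

Another line of work weakens the hypothesis of Brooks' Theorem. The \emph{maximum local edge-connectivity} $\lambda(G)$ is the largest number of edge-disjoint paths between two distinct vertices of $G$. It is at most the maximum degree. A \emph{Haj\'os join} of disjoint graphs $G_1$ and $G_2$ is formed by deleting an edge $u_iv_i$ from each $G_i$, identifying $v_1$ with $v_2$, and adding the edge $u_1u_2$. Let $\Hk$ be the closure under Haj\'os joins of the odd wheels if $k=3$, and of $K_{k+1}$ if $k\ge4$. The case $k=3$ of the next theorem is due to Aboulker et al.~\cite{ABHMT}.

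\begin{theorem}[Stiebitz and Toft~\cite{ST}]\label{thm:ST}
Let $k\ge3$. A simple graph $G$ with $\lambda(G)\le k$ is $k$-colourable if and only if none of its blocks is in $\Hk$.
\end{theorem}

Bastida and Brettell recently proved a list version.

\begin{theorem}[Bastida and Brettell~\cite{BB}]\label{thm:BB}
Let $k\ge3$. A $2$-connected graph $G$ with $\lambda(G)\le k$ is $k$-choosable if and only if $G\notin\Hk$.
\end{theorem}

They also showed that, without $2$-connectivity, deciding $k$-choosability of these graphs is $\Pi_2$-complete.

Our main result is a common generalisation of Theorem~\ref{thm:BB} and the Alon--Tarsi version of Brooks' Theorem for $2$-connected graphs. Parallel edges are allowed.

\begin{theorem}\label{thm:main}
Let $k\ge3$, and let $G$ be a $2$-connected graph with $\lambda(G)\le k$. Then $\AT(G)\le k$ if and only if $G\notin\Hk$.
\end{theorem}

So the four properties displayed above are equivalent for these graphs. In particular, Theorem~\ref{thm:BB} holds for online list colouring.

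The main step is the following theorem, which assumes no connectivity and allows one vertex to be precoloured.

\begin{theorem}\label{thm:rooted}
Let $k\ge3$, and let $G$ be a graph with $\lambda(G)\le k$ and no $k$-edge-connected block. For every vertex $r$, the polynomial $P_G$ contains a monomial in which all exponents are less than $k$ and the exponent of $x_r$ is zero.
\end{theorem}

Together, the two theorems give a criterion for many graphs with cut vertices.

\begin{corollary}\label{cor:blocks}
Let $k\ge3$, and let $G$ be a graph with $\lambda(G)\le k$ and at most one $k$-edge-connected block. Then $\AT(G)\le k$ if and only if no block of $G$ is in $\Hk$.
\end{corollary}

An example in Section~\ref{sec:proofs} shows that ``one'' cannot be replaced by ``two''.

The other standard strengthening of list colouring is DP-colouring, introduced by Dvo\v r\'ak and Postle~\cite{DP} and defined in Section~\ref{sec:DP}. The Alon--Tarsi number does not bound the DP-chromatic number, and here the answer is different: Theorem~\ref{thm:BB} fails, but one more unit of connectivity restores it.

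\begin{theorem}\label{thm:DP}
Let $k\ge3$.
\begin{enumerate}
\item There is a simple $2$-connected graph $G\notin\Hk$ with $\lambda(G)\le k$ that is not DP-$k$-colourable.
\item A simple $3$-connected graph $G$ with $\lambda(G)\le k$ is DP-$k$-colourable unless $G\cong K_{k+1}$, or $k=3$ and $G$ is an odd wheel.
\end{enumerate}
\end{theorem}

We do not determine which $2$-connected graphs with $\lambda(G)\le k$ are DP-$k$-colourable.

\subsection{Our strategy}

The proof of Theorem~\ref{thm:BB} in~\cite{BB} describes the list assignments from which a piece of the graph cannot be coloured. That approach gives no control over cancellation in $P_G$, so we work with the polynomial throughout.

Call a set of vertices reducible if the Alon--Tarsi method shows that every colouring of the remaining vertices extends to it. To a set that is not reducible we attach vectors called weightings, which record coefficients that fail to witness reducibility by a single unit of degree. Since the graph polynomial is invariant under translation, a set with a weighting can be treated as a single variable. This leads to our key tool, Lemma~\ref{lem:hub}, which handles a vertex of arbitrarily large degree surrounded by such sets.

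We apply this lemma along a Gomory--Hu tree, starting from the leaves. If no reducible set is found, then each subtree is left by exactly $k$ edges, and has a weighting that is congruent to $1$ modulo $k$ at the ends of these edges. In other words, modulo $k$ it behaves like one vertex of degree $k$. The congruence is what prevents cancellation at the next level of the tree. This gives Theorem~\ref{thm:rooted}, and a short induction then gives Theorem~\ref{thm:main}. We use Theorem~\ref{thm:ST} only to identify the exceptional graphs, and we do not use Theorem~\ref{thm:BB}.

\subsection{Previous work}

Theorem~\ref{thm:rooted} has a list-colouring counterpart in~\cite{BB}: a $2$-connected graph with $\lambda(G)\le k$ in which some precolouring of one vertex fails to extend belongs to an explicit class $\mathcal T_k$ of $k$-edge-connected graphs. We prove the edge-connectivity conclusion under a weaker hypothesis, but give no such explicit description. Bastida and Brettell also proved that only constant list assignments can be uncolourable in Theorem~\ref{thm:BB}. We recover this in Section~\ref{sec:proofs}.

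Cranston and Rabern~\cite{CR} extended the results of~\cite{HKS} to the case where one vertex has one colour fewer than its degree. They report that, with two such vertices, the answers for choosability, paintability and the Alon--Tarsi number all differ. Our Lemma~\ref{lem:replace} is in the spirit of their Stretching Lemma. Coefficients of $P_G$ that narrowly miss the Alon--Tarsi condition were used by Dvo\v r\'ak~\cite{Dvorak} to constrain uncolourable list assignments.

Cutting off a single vertex of large degree by a small edge cut is an idea from~\cite{ABHMT}. Replacing one side of such a cut by a clique, as we do for Theorem~\ref{thm:DP}(ii), also appears in~\cite{ST} and~\cite{BB}. The graph in Theorem~\ref{thm:DP}(i) is the graph $T_k$ that is used in~\cite{BB} for the hardness proof.

\section{Preliminaries}

Throughout, $k\ge3$ is a fixed integer. Graphs are finite and loopless, and may have parallel edges. We write $V$ for $V(G)$ and $[n]$ for $\{1,\dots,n\}$. For disjoint $X,Y\subseteq V$, let $e(X,Y)$ be the number of edges between $X$ and $Y$, and let $d(X)=e(X,V\sm X)$. We omit braces around single vertices. A vertex is \emph{high} if its degree is greater than $k$.

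\subsection{Connectivity and blocks}

A graph is \emph{nonseparable} if it is connected, has at least two vertices, and has no cut vertex. A \emph{block} is a maximal nonseparable subgraph, and a \emph{leaf block} is one that contains exactly one cut vertex. A $k$-edge-connected graph is required to have at least two vertices.

\begin{lemma}\label{lem:proper}
If $G$ is nonseparable and $\lambda(G)\le k$, then no proper subgraph of $G$ is $k$-edge-connected.
\end{lemma}
\begin{proof}
Let $H$ be a proper subgraph with at least two vertices. As $G$ is nonseparable, some path joins two distinct vertices of $H$ without using an edge of $H$. If $H$ were $k$-edge-connected, there would be $k+1$ edge-disjoint paths between these vertices.
\end{proof}

\begin{theorem}[Gomory and Hu~\cite{GH}]\label{thm:GH}
For every connected graph $G$ there is a tree $\Gamma$ on $V$ such that, for each edge $uv$ of $\Gamma$, the two components of $\Gamma\sm uv$ are the sides of a minimum edge cut of $G$ separating $u$ from $v$.
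\end{theorem}

Both sides of such a cut induce connected subgraphs of $G$, and the cut has at most $\lambda(G)$ edges. If all of these cuts have size $k$, then $G$ is $k$-edge-connected, because every edge cut of $G$ separates the ends of some edge of $\Gamma$. If $G$ has a high vertex, then it has a high vertex $h$ such that all other high vertices lie in one component of $\Gamma-h$. We call such a vertex \emph{outermost}.

A \emph{Gallai tree} is a connected simple graph in which each block is complete or an odd cycle.

\begin{lemma}[Rubin; see~\cite{ERT,HKS}]\label{lem:rubin}
A connected simple graph that is not a Gallai tree has an induced subgraph consisting of an even cycle with at most one chord.
\end{lemma}

\subsection{Reducible sets}

For $X\subseteq V$, write $P_X$ for $P_{G[X]}$. A monomial is \emph{large on $X$} if, for each $v\in X$, the exponent of $x_v$ is greater than $d_G(v)-k$. A non-empty set $X$ is \emph{reducible} if $P_X$ contains a monomial that is large on $X$.

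The identity $x_ux_v(1/x_u-1/x_v)=x_v-x_u$ shows that $P_G$ contains $\prod x_v^{\alpha_v}$ if and only if it contains $\prod x_v^{d(v)-\alpha_v}$. Hence $\AT(G)\le k$ if and only if $V$ is reducible. The next lemma is standard.

\begin{lemma}\label{lem:reduce}
Suppose that $X$ is reducible and $P_{G-X}$ contains $\prod_{v\notin X}x_v^{\alpha_v}$. Then $P_G$ contains a monomial with exponent $\alpha_v$ at each $v\notin X$ and exponent less than $k$ at each $v\in X$.
\end{lemma}
\begin{proof}
By the symmetry above, applied to $G[X]$, the polynomial $P_X$ contains a monomial with exponent less than $k-e(v,V\sm X)$ at each $v\in X$. The terms of $P_G$ of highest total degree in the variables of $X$ sum to $\pm P_XP_{G-X}\prod_{v\in X}x_v^{e(v,V\sm X)}$.
\end{proof}

\section{Weightings}

In this section we introduce weightings and prove the algebraic lemmas that we need.

\begin{definition}[weighting]
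Let $T\subseteq V$ be non-empty. A function $\tau:T\to\Q$ is a \emph{weighting} of $T$ if there is a linear functional $\Lambda$ on $\Q[x_v:v\in T]$ such that
\begin{itemize}
\item $\Lambda$ vanishes on every monomial that is not large on $T$, and on every monomial whose degree is not $|E(G[T])|+1$; and
\item $\Lambda(x_vP_T)=\tau(v)$ for each $v\in T$.
\end{itemize}
For $S\subseteq V\sm T$, we write $\tau[S]=\sum_{v\in T}\tau(v)\,e(v,S)$.
\end{definition}

The weightings of $T$ form a vector space. Call $b\in\Q^T$ \emph{null} if $(\sum_v b_vx_v)P_T$ contains no monomial that is large on $T$. By linear algebra, $\tau$ is a weighting if and only if $\sum_vb_v\tau(v)=0$ for every null vector $b$.

We apply $\Lambda$ to polynomials in further variables by treating these as constants. Since $P_T$ is homogeneous, every polynomial $F$ satisfies
\begin{equation}\label{eq:deriv}
\Lambda(P_TF)=\sum_{v\in T}\tau(v)\,\frac{\partial F}{\partial x_v}\bigg|_{x_u=0\text{ for all }u\in T}.
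\end{equation}

\subsection{Basic constructions}

If $d(v)=k$, then the constant $1$ is a weighting of $\{v\}$. The next two lemmas give further examples.

\begin{lemma}\label{lem:clique}
Suppose that $G[T]$ is a simple complete graph, every vertex of $T$ has degree $k$ in $G$, and $a,b\in T$ are distinct. The function that is $1$ at $a$, $-1$ at $b$, and $0$ elsewhere is a weighting of $T$.
\end{lemma}
\begin{proof}
Let $T=\{a,b,v_2,\dots,v_{m-1}\}$, and let $\Lambda$ extract the coefficient of $x_ax_bx_{v_2}^2\cdots x_{v_{m-1}}^{m-1}$. As $P_T$ is a Vandermonde determinant, $\Lambda(x_aP_T)=-\Lambda(x_bP_T)=\pm1$ and $\Lambda(x_{v_i}P_T)=0$.
\end{proof}

\begin{lemma}\label{lem:bridge}
Let $T$ and $X$ be disjoint sets with weightings $\tau$ and $\omega$. Suppose that they are joined by exactly one edge $uv$, where $u\in T$. The function equal to $\omega(v)\tau$ on $T$ and to $-\tau(u)\omega$ on $X$ is a weighting of $T\cup X$.
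\end{lemma}
\begin{proof}
Apply the functionals of $\tau$ and $\omega$ in turn to $x_wP_TP_X(x_v-x_u)$. By \eqref{eq:deriv}, the result is $\tau(w)\omega(v)$ if $w\in T$, and $-\tau(u)\omega(w)$ if $w\in X$.
\end{proof}

A suitable weighting allows a set to be replaced by an edge.

\begin{lemma}\label{lem:replace}
Let $\tau$ be a weighting of $T$, and let $y,y'\in V\sm T$. Suppose that $\tau[y]=1$, $\tau[y']=-1$, and $\tau[w]=0$ for all other $w\in V\sm T$. Let $G'$ be obtained from $G-T$ by adding a new edge $yy'$. If $\AT(G')\le k$, then $\AT(G)\le k$.
\end{lemma}
\begin{proof}
We have $P_G=\pm P_TP_{G-T}F$, where $F$ is the product of $x_w-x_v$ over the edges $vw$ with $v\in T$ and $w\notin T$. By \eqref{eq:deriv},
\[
\Lambda(P_G)=\pm P_{G-T}\Bigl(\frac1{x_y}-\frac1{x_{y'}}\Bigr)\prod_{w\notin T}x_w^{e(w,T)}=\pm P_{G'}\prod_{w\notin T}x_w^{d_G(w)-d_{G'}(w)}.
\]
So $\Lambda(P_G)$ contains a monomial that is large on $V\sm T$. It arises from a monomial of $P_G$ that is also large on $T$.
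\end{proof}

\subsection{One higher-degree vertex}

Let $h\in Y\subseteq V$. An \emph{arrangement of $Y$ around $h$} is an ordered partition $(T_1,\dots,T_n)$ of $Y\sm\{h\}$, where $n\ge0$, together with a weighting $\tau_i$ of each part $T_i$. Its \emph{back weights} are the numbers
\[
A_i=\tau_i[\{h\}\cup T_1\cup\dots\cup T_{i-1}]\qquad(i\in[n]).
\]
We also put $u_i=\tau_i[Y\sm T_i]$. This is the back weight that $T_i$ has when it is placed last.

\begin{lemma}\label{lem:hub}
Suppose that $Y$ is not reducible. Take an arrangement of $Y$ around $h$ with $n$ parts, and let $q=k-e(h,V\sm Y)$.
\begin{enumerate}
\item If all back weights are non-zero, then $n\ge q$.
\item If $1\le n<q$ and $A_1,\dots,A_{n-1}$ are non-zero, then $A_n=0$, and $\tau_n$ extended by zero is a weighting of $Y$.
\item If $n=q$ and all back weights are non-zero, then they are non-zero for every reordering of the parts. Moreover, the function that is $1$ at $h$ and equals $-\tau_i/u_i$ on each $T_i$ is a weighting of $Y$.
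\end{enumerate}
\end{lemma}
\begin{proof}
Let $T_0=\{h\}$, and take new variables $\xi_0,\dots,\xi_n$. For a polynomial $F$ in the variables of $Y$, let $\overline F$ be obtained by setting $x_v=\xi_i$ for all $v\in T_i$ and $0\le i\le n$. Let $P'$ be the product of the factors of $P_Y$ that come from edges joining two different sets $T_i$. For $i\in[n]$, let $\Lambda_i$ be the functional of $\tau_i$, and let $D_i=\sum_{v\in T_i}\tau_i(v)\,\partial/\partial x_v$.

\begin{claim}\label{cl:degree}
If $FP_Y$ contains no monomial that is large on $Y$, then $\overline{D_1\cdots D_n(FP')}$ has degree at most $d(h)-k$ in $\xi_0$.
\end{claim}
\begin{subproof}
In $FP_Y=\pm FP'P_{T_1}\cdots P_{T_n}$, substitute $\xi_0$ for $x_h$, and substitute $\xi_i+x_v$ for $x_v$ whenever $v\in T_i$ and $i\in[n]$. Then apply $\Lambda_1,\dots,\Lambda_n$. The substitution does not change any $P_{T_i}$, so by \eqref{eq:deriv} the result is $\pm\overline{D_1\cdots D_n(FP')}$.

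On the other hand, a monomial of $FP_Y$ that is not large on $T_i$ expands into monomials that are not large on $T_i$, and these are killed by $\Lambda_i$. Every monomial of $FP_Y$ that is large on all of $T_1,\dots,T_n$ has exponent at most $d(h)-k$ at $h$.
\end{subproof}

We next expand these derivatives. A \emph{selection} for $I\subseteq[n]$ assigns distinct edges to the members of $I$, where the edge assigned to $i$ joins a vertex $v(i)\in T_i$ to a set $T_{p(i)}$ with $p(i)\ne i$. Its \emph{value} is
\begin{equation}\label{eq:value}
\prod_{i\in I}\tau_i(v(i))\,\frac{\xi_i-\xi_0}{\xi_i-\xi_{p(i)}}.
\end{equation}
Let $N$ be the sum of the values of the selections for $[n]$. For $j\in[n]$, let $N_j$ be $\xi_j-\xi_0$ times the sum of the values of the selections for $[n]\sm\{j\}$. A quotient in \eqref{eq:value} with $p(i)=0$ equals $1$, so $N$ and $N_j$ are polynomials in $\xi_0$ over the field $\Q(\xi_1,\dots,\xi_n)$.

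The polynomial $P'$ is a product of linear factors. By the product rule, if $F$ has degree at most one, then
\[
\frac{\overline{D_1\cdots D_n(FP')}}{\overline{P'}}\prod_{i=1}^n(\xi_i-\xi_0)=\overline F N+\sum_{j=1}^n(D_jF)N_j.
\]
The degree of $\overline{P'}$ in $\xi_0$ is $d(h)-e(h,V\sm Y)$. Since $Y$ is not reducible, Claim~\ref{cl:degree} applies to $F=1$. It also applies to $F_b=\sum_v b_vx_v$ for each null vector $b\in\Q^Y$. Put $\beta_j=\sum_{v\in T_j}b_v\tau_j(v)$ and $M=\sum_j\beta_jN_j$. We obtain
\begin{equation}\label{eq:deg}
\deg_{\xi_0}N\le n-q\qquad\text{and}\qquad\deg_{\xi_0}\bigl(\overline{F_b}N+M\bigr)\le n-q,
\end{equation}
where a polynomial of negative degree is zero.

Let $N^{(j)}$ be defined as $N$ is, but for the arrangement of $Y\sm T_j$ obtained by omitting $T_j$. As $\xi_j\to\infty$, the quotient in \eqref{eq:value} tends to $1$ if $i=j$, tends to $0$ if $p(i)=j$, and is otherwise unchanged. Therefore
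\begin{equation}\label{eq:limit}
N\to u_jN^{(j)}\qquad\text{and}\qquad M/\xi_j\to\beta_jN^{(j)}\qquad\text{as }\xi_j\to\infty.
\end{equation}
Consequently, if $\xi_n,\xi_{n-1},\dots,\xi_1$ tend to infinity one after another, then $N$ tends to $A_1\cdots A_n$. Likewise, $N^{(n)}$ tends to $A_1\cdots A_{n-1}$.

Suppose that $n<q$. By \eqref{eq:deg}, $N=0$, so $A_1\cdots A_n=0$. This proves (i). Also $M=0$ for each null vector $b$. In (ii) we have $N^{(n)}\ne0$, so \eqref{eq:limit} gives $\beta_n=0$ for each null vector. This proves (ii).

Now assume the hypotheses of (iii). By \eqref{eq:deg}, $N$ does not depend on $\xi_0$, so it equals its value at $\xi_0=\xi_i$ for any $i\in[n]$. This substitution kills every term of $N$ with $p(i)\ne0$. In each remaining term, the quotients whose denominators involve $\xi_i$ become $1$. So $N$ can be written with a denominator that does not involve $\xi_i$. This holds for every $i$, and hence $N$ is a polynomial. It is homogeneous of degree zero, so it is the constant $c=A_1\cdots A_n\ne0$. Since $N$ does not depend on the order of the parts, the first assertion of (iii) follows. In particular, each $u_j$ is non-zero, and $N^{(j)}=c/u_j$ by \eqref{eq:limit}.

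Let $b$ be null. By \eqref{eq:deg}, $M+cb_h\xi_0$ does not depend on $\xi_0$. The substitution $\xi_0=\xi_i$ kills $N_i$, and it affects the terms of each other $N_j$ as it did those of $N$. So $M$ is also a polynomial. It is homogeneous of degree one, and thus is a linear form. Its coefficient at $\xi_0$ is $-cb_h$, and by \eqref{eq:limit} its coefficient at $\xi_j$ is $c\beta_j/u_j$. These coefficients sum to zero, because $M$ depends only on differences of the variables. Hence $b_h-\sum_j\beta_j/u_j=0$ for every null vector $b$, which completes the proof.
\end{proof}

\section{Nodes}\label{sec:nodes}

Throughout this section, $G$ is connected, $r\in V$, and no subset of $U=V\sm\{r\}$ is reducible.

Let $\Zk$ be the ring of rational numbers with denominator coprime to $k$. For $a,b\in\Zk$, write $a\equiv b$ if $a-b\in k\Zk$. For integers this is the usual congruence modulo $k$. An element congruent to $\pm1$ is a unit of $\Zk$. A weighting $\tau$ of $T$ is \emph{balanced} if its values lie in $\Zk$ and $\tau[V\sm T]\equiv0$.

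The following definition is by induction on $|X|$.

\begin{definition}[node]\label{def:node}
A set $X\subseteq U$ is a \emph{node} if $d(X)=k$ and $X$ has an arrangement $(T_1,\dots,T_n)$ around some vertex $h$, with balanced weightings $\tau_i$, such that for each $i\in[n]$:
\begin{enumerate}[label=\textbf{(N\arabic*)}]
\item $G[T_i]$ is connected, and $T_i$ is a disjoint union of nodes;\label{N1}
\item $e(T_i,V\sm X)=1$ and $\tau_i[V\sm X]\equiv1$; and\label{N2}
\item the back weight $A_i$ is non-zero.\label{N3}
\end{enumerate}
\end{definition}

A vertex of degree $k$ in $U$ forms a node, with $n=0$. Every node induces a connected subgraph, by \ref{N1} and \ref{N3}.

For a node $X$ we have $n=k-e(h,V\sm X)$, so Lemma~\ref{lem:hub}(iii) applies. It gives a weighting of $X$, which we denote by $\omega_X$. By \ref{N2} and balance, each $u_i\equiv-1$. Thus $\omega_X$ has values in $\Zk$, and
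\begin{equation}\label{eq:one}
\omega_X(v)\equiv1\quad\text{for each $v\in X$ with a neighbour outside $X$.}
\end{equation}
As $d(X)=k$, the weighting $\omega_X$ is balanced.

\subsection{Extending a weighting}

\begin{lemma}\label{lem:extend}
Let $\tau$ be a balanced weighting of $T\subseteq U$, and let $X$ be a node disjoint from $T$ with $t=e(T,X)\ge1$. Then $\tau$ extends to a balanced weighting of $T\cup X$ whose value is congruent to $-\tau[X]$ at each vertex of $X$ with a neighbour outside $T\cup X$. Moreover, if $t\ge2$, then $\tau[X]\equiv0$.
\end{lemma}
\begin{proof}
We use induction on $|X|$. Let $Y=T\cup X$.

Suppose that $t=1$, and let the edge be $uv$ with $u\in T$. By Lemma~\ref{lem:bridge}, we may extend $\tau$ by $-\tau(u)\omega_X/\omega_X(v)$. The required congruence follows from \eqref{eq:one}. The weight of the extension towards $V\sm Y$ is congruent to $-\tau(u)-(k-1)\tau(u)\equiv0$, so it is balanced.

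Now let $t\ge2$, and take $h$ and $T_1,\dots,T_n$ as in Definition~\ref{def:node}. Let $J$ be the set of indices $i$ for which the edge from $T_i$ to $V\sm X$ ends in $T$. Then $t=|J|+e(h,T)$. Let $T'=T\cup\bigcup_{i\in J}T_i$. By \ref{N1}, we can obtain $T'$ from $T$ by adding nodes smaller than $X$ one at a time, each adjacent to the current set. So, by induction, $\tau$ extends to a balanced weighting $\tau'$ of $T'$.

Arrange $Y$ around $h$ by listing the sets $T_i$ with $i\notin J$, followed by $T'$. All back weights before the last are non-zero, by Lemma~\ref{lem:hub}(iii) applied to $X$. The number of parts is
\[
n-|J|+1<n+e(h,T)=k-e(h,V\sm Y),
\]
because $t\ge2$. By Lemma~\ref{lem:hub}(ii), we have $\tau'[Y\sm T']=0$, and $\tau'$ extended by zero is a weighting of $Y$. This weighting is balanced, since $\tau'[V\sm Y]=\tau'[V\sm T']\equiv0$.

No vertex of $X\cap T'$ has a neighbour outside $Y$. So the new weighting is zero at every vertex of $X$ that has such a neighbour, and $\tau[V\sm Y]=\tau'[V\sm Y]\equiv0$. Finally, $\tau[X]=\tau[V\sm T]-\tau[V\sm Y]\equiv0$.
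\end{proof}

The \emph{quotient} of a family of disjoint nodes is obtained from the subgraph induced by their union by contracting each node to a vertex, keeping parallel edges. Repeated use of Lemma~\ref{lem:extend} gives the following.

\begin{corollary}\label{cor:path}
Suppose that a family of disjoint nodes has a connected quotient, in which $X_1,\dots,X_m$ is an induced path, where $m\ge1$. Then the union of the family has a balanced weighting whose value is congruent to $(-1)^{i-1}$ at each vertex of $X_i$ with a neighbour outside $X_1\cup\dots\cup X_m$.
\end{corollary}
\begin{proof}
Start with $\omega_{X_1}$, and add $X_2,\dots,X_m$ in order. Then add the other nodes, keeping the set connected.
\end{proof}

\begin{lemma}\label{lem:gallai}
If a family of disjoint nodes has a connected quotient $Q$, then $Q$ is a Gallai tree.
\end{lemma}
\begin{proof}
Suppose that two nodes $X$ and $X'$ are joined by $t\ge2$ edges. By \eqref{eq:one} and Lemma~\ref{lem:extend}, $t\equiv\omega_X[X']\equiv0$. So $t=k$ and $d(X\cup X')=0$. This is impossible, as $G$ is connected and $r\notin X\cup X'$. Hence $Q$ is simple.

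If $Q$ is not a Gallai tree, take a shortest even cycle $X_0,X_1,\dots,X_m$ with at most one chord, using Lemma~\ref{lem:rubin}. We may assume that the chord, if there is one, is $X_0X_j$. Then $j$ is even, since otherwise there is a shorter chordless even cycle. Let $\tau$ be the weighting of $X_1\cup\dots\cup X_m$ given by Corollary~\ref{cor:path}. As $m$ is odd, $\tau[X_0]\equiv2$ if there is no chord, and $\tau[X_0]\equiv1$ otherwise. Since $k\ge3$, this contradicts Lemma~\ref{lem:extend}.
\end{proof}

\subsection{Constructing nodes}

The next lemma supplies the arrangements that are needed to build larger nodes.

\begin{lemma}\label{lem:partition}
Let $H$, $K$ and $O$ be disjoint sets with union $V$, where $K$ is a disjoint union of nodes and $e(K,O)\le k$. Suppose that every component of $G[K]$ has a neighbour in $H$ and a neighbour in $O$. Then $K$ has an ordered partition $(T_1,\dots,T_n)$, with balanced weightings $\tau_i$, such that each $T_i$ satisfies \ref{N1} and
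\[
e(T_i,O)\ge1,\qquad\tau_i[O]\equiv e(T_i,O),\qquad\tau_i[H\cup T_1\cup\dots\cup T_{i-1}]\not\equiv0.
\]
\end{lemma}
\begin{proof}
Fix a partition of $K$ into nodes. We may assume that $K\ne\emptyset$. Let $C$ be a component of $G[K]$. It suffices to find a suitable $T_1\subseteq V(C)$ that is a union of these nodes, such that each component of $C-T_1$ has a neighbour in $O$. Each such component has a neighbour in $T_1$, so we can then move $T_1$ into $H$ and apply induction.

Let $Q$ be the quotient of the nodes in $C$, which is a Gallai tree by Lemma~\ref{lem:gallai}. Call a node \emph{marked} if it has a neighbour in $O$. If just one node of $Q$ is marked, let $Q_0$ consist of that node. Otherwise, let $Q_0$ be the smallest connected union of blocks of $Q$ that contains all marked nodes. Call a node of $Q_0$ \emph{inner} if it is not a cut vertex of $Q_0$. By minimality, every leaf block of $Q_0$ has a marked inner node. It follows that, for each node $X$ of $Q_0$, every component of $Q_0-X$ has a marked node.

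For a node $X$ of $Q_0$, let $\widehat X$ be the union of the nodes in the component of $Q\sm E(Q_0)$ that contains $X$. These sets partition $V(C)$. Every edge from $\widehat X$ to $V\sm(\widehat X\cup H)$ has an end in $X$. Put
\[
m(X)=e\bigl(X,H\cup(\widehat X\sm X)\bigr)=k-d_{Q_0}(X)-e(X,O).
\]
Then exactly $k-m(X)$ edges join $\widehat X$ to $V\sm(\widehat X\cup H)$. Since $C$ has a neighbour in $H$, some node of $Q_0$ has $m(X)>0$.

Suppose first that $m(X)>0$ for a marked node $X$. Let $T_1=\widehat X$, with the weighting $\tau_1$ given by Corollary~\ref{cor:path} for the one-node path $X$. Then $\tau_1[O]\equiv e(T_1,O)$, and balance gives $\tau_1[H]\equiv m(X)$. As $1\le m(X)\le k-1$, the set $T_1$ is as required.

We may now assume that $m(X)=0$ for each marked node $X$. Then $Q_0$ has an unmarked node, so it has at least two marked nodes. We claim that some block $B$ of $Q_0$ has both a marked and an unmarked inner node. This is clear if $Q_0$ is a single block. Otherwise, consider a leaf block whose inner nodes are all marked. It is $\delta$-regular for some $\delta$ with $1\le\delta\le k-1$. It has at least $\delta$ inner nodes, and each sends $k-\delta$ edges to $O$. So it sends at least $\delta(k-\delta)\ge k-1$ edges to $O$. As $2(k-1)>k$, at most one leaf block is of this kind. Any other leaf block will serve as $B$.

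The inner nodes of $B$ induce a connected subgraph. So two of them, $X$ and $X'$, are adjacent, with $X$ marked and $X'$ unmarked. Let $T_1=\widehat X\cup\widehat{X'}$, with the weighting $\tau_1$ given by Corollary~\ref{cor:path} for the path $X,X'$. Again $\tau_1[O]\equiv e(T_1,O)$. The edges from $T_1$ to $V\sm(T_1\cup H)$ have total weight congruent to
\[
(k-1)-(k-m(X')-1)=m(X').
\]
Hence $\tau_1[H]\equiv-m(X')$. Now $m(X')=k-d_B(X')=k-d_B(X)=e(X,O)$, which lies between $1$ and $k-1$. Finally, $B$ is complete or a cycle, so $Q_0-X-X'$ is connected, and it contains a marked node. Thus $T_1$ is as required.
\end{proof}

We now prove the main result of this section. Recall the standing assumption that no subset of $V\sm\{r\}$ is reducible.

\begin{proposition}\label{prop:tree}
Suppose that $G$ is nonseparable and $\lambda(G)\le k$. Let $\Gamma$ be a tree as in Theorem~\ref{thm:GH}, rooted at $r$. For each $h\ne r$, the set $X_h$ consisting of $h$ and its descendants is a node. In particular, $G$ is $k$-edge-connected.
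\end{proposition}
\begin{proof}
We use induction on $|X_h|$. Let $H=\{h\}$, $K=X_h\sm\{h\}$ and $O=V\sm X_h$. By induction, $K$ is a disjoint union of nodes. Each component of $G[K]$ has a neighbour in $H$, as $G[X_h]$ is connected. It has a neighbour in $O$, as $h$ is not a cut vertex. Also $d(X_h)\le k$.

So Lemma~\ref{lem:partition} gives an arrangement of $X_h$ around $h$, with $n$ parts and non-zero back weights. By Lemma~\ref{lem:hub}(i),
\[
k-e(h,O)\le n\le e(K,O)=d(X_h)-e(h,O)\le k-e(h,O).
\]
Equality holds throughout. Thus $d(X_h)=k$, and each part sends exactly one edge to $O$. Hence $X_h$ is a node.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:rooted}}\label{sec:proofs}

We first prove Theorem~\ref{thm:rooted}.

\begin{proof}[Proof of Theorem~\ref{thm:rooted}]
We use induction on $|V|$. If $G$ has no edges, then $P_G=1$. Otherwise, there are a block $B$ and a vertex $r'\in V(B)$ such that $V(B)\sm\{r'\}$ contains neither $r$ nor a cut vertex of $G$. Since $B$ is not $k$-edge-connected, Proposition~\ref{prop:tree} shows that some $X\subseteq V(B)\sm\{r'\}$ is reducible in $B$. The vertices of $X$ have the same degrees in $B$ and in $G$, so $X$ is reducible in $G$. By Lemma~\ref{lem:proper}, $G-X$ has no $k$-edge-connected block. The result follows by induction and Lemma~\ref{lem:reduce}.
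\end{proof}

Now let $G$ be nonseparable with $\lambda(G)\le k$. By Lemma~\ref{lem:proper}, Theorem~\ref{thm:rooted} applies to every proper subgraph of $G$. This already reduces Theorem~\ref{thm:BB} to Theorem~\ref{thm:ST}. Indeed, if lists $L(v)$ of size $k$ are not all equal, choose an edge $uv$ and a colour $c\in L(u)\sm L(v)$. Then $G\sm uv$ has an $L$-colouring in which $u$ receives $c$, and this is an $L$-colouring of $G$. For the Alon--Tarsi number we need one further argument.

\begin{theorem}\label{thm:strong}
If $G$ is nonseparable and $k$-colourable, and $\lambda(G)\le k$, then $\AT(G)\le k$.
\end{theorem}
\begin{proof}
Let $G$ be a counterexample with as few vertices as possible. Then $V$ is not reducible. Every proper subgraph has Alon--Tarsi number at most $k$, so by Lemma~\ref{lem:reduce} no set is reducible. In particular, every vertex has degree at least $k$, and the results of Section~\ref{sec:nodes} apply with any root.

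Take a tree $\Gamma$ as in Theorem~\ref{thm:GH}. Let $h$ be an outermost high vertex, or any vertex if none is high, and take $h$ as the root. If there are other high vertices, let $W$ be the vertex set of the component of $\Gamma-h$ that contains them. It is a node by Proposition~\ref{prop:tree}. Note that $W$ exists only if $h$ is high. Every remaining vertex of $G-h$ has degree $k$, and forms a \emph{singleton} node. Let $Q$ be the quotient of this partition of $V\sm\{h\}$. It is connected, so it is a Gallai tree by Lemma~\ref{lem:gallai}.

By Lemma~\ref{lem:hub}(i),
\begin{equation}\label{eq:parts}
\text{every arrangement of $V$ around $h$ with non-zero back weights has at least $k$ parts.}
\end{equation}
If $Q$ has just one node, then $d(h)=k$, so this node is a singleton. Its back weight is $k$, contradicting \eqref{eq:parts}. So $Q$ has a block.

Call $(B,X)$ a \emph{terminal pair} if $B$ is a block of $Q$, $X$ is a node of $B$, and every other node of $B$ is a singleton that lies in no other block. A terminal pair exists, because $Q$ is a single block or has two leaf blocks, and at most one node is not a singleton.

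\begin{claim}\label{cl:terminal}
If $(B,X)$ is a terminal pair, then either $B\cong K_k$, or $k=3$ and $B$ is a cycle of length at least five.
\end{claim}
\begin{subproof}
The block $B$ is $\delta$-regular for some $\delta$, and $\delta\le k-1$ since $G$ is connected. Each singleton of $B-X$ sends $k-\delta$ edges to $h$. With the weighting $1$, it therefore has positive back weight in any arrangement around $h$ in which it is a part.

Let $T$ be the union of all nodes of $Q$ outside $B-X$. Corollary~\ref{cor:path}, for the path $X$, gives a balanced weighting $\tau$ of $T$ with $\tau[h]\equiv-\delta\not\equiv0$. List $T$ first, followed by the singletons of $B-X$. By \eqref{eq:parts}, $B$ has at least $k$ nodes. So if $B$ is complete, then $B\cong K_k$.

Otherwise, $B$ is a cycle $X_1,\dots,X_m$ with $X_1=X$, where $m\ge5$ is odd. Corollary~\ref{cor:path}, for the path $X_1,\dots,X_{m-2}$, gives a balanced weighting $\tau'$ of $T'=T\cup X_2\cup\dots\cup X_{m-2}$ with $\tau'[X_{m-1}\cup X_m]\equiv2$. Hence $\tau'[h]\equiv-2\not\equiv0$. Applying \eqref{eq:parts} to $(T',X_{m-1},X_m)$ gives $k=3$.
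\end{subproof}

We now choose a set $T$ and two vertices $y,y'$ outside it.

Suppose that the block of some terminal pair is a cycle of length at least five. Then $k=3$, and $G$ has a path $v_1v_2v_3v_4$ of vertices of degree three, each adjacent to $h$. Let $T=\{v_2,v_3\}$, $y=v_1$ and $y'=v_4$. Every $3$-colouring of $G$ alternates between two colours on this path, so it gives $y$ and $y'$ different colours.

Otherwise, $B\cong K_k$ for every terminal pair $(B,X)$. We can choose the pair so that $X$ is a singleton. To see this, suppose that $X=W$. If $Q=B$, then $d(h)=k$, although $h$ is high. So $W$ is a cut vertex of $Q$, and another leaf block gives a terminal pair $(B',X')$. Here $X'\ne W$, because $d(W)=k<2(k-1)$.

With this choice, let $X=\{a\}$, and let $T$ be the union of the nodes of $B$. Then $T$ is a clique of $k$ vertices of degree $k$, and all of them other than $a$ are adjacent to $h$. Let $y$ be the neighbour of $a$ outside $T$, and let $y'=h$. Every $k$-colouring of $G$ gives $a$ the colour of $h$. So it gives $y$ and $y'$ different colours, and in particular $y\ne y'$.

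In either case, let $G'$ be obtained from $G-T$ by adding a new edge $yy'$. Then $G'$ is $k$-colourable. Since $G$ contains a subdivision of $G'$, we have $\lambda(G')\le k$. The neighbours of $T$ are pairwise adjacent in $G'$, so $G'$ is nonseparable. By minimality, $\AT(G')\le k$.

Lemma~\ref{lem:clique} gives a weighting of $T$ as required in Lemma~\ref{lem:replace}. In the first case it is $1$ at $v_2$ and $-1$ at $v_3$. In the second it is $1$ at $a$, $-1$ at one other vertex, and $0$ elsewhere. Thus $\AT(G)\le k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove the theorem for all nonseparable $G$. Graphs in $\Hk$ are not $k$-colourable, so their Alon--Tarsi number is greater than $k$. Conversely, suppose that $\AT(G)>k$. By Theorem~\ref{thm:strong}, $G$ is not $k$-colourable. By Theorem~\ref{thm:ST}, applied to the underlying simple graph, $G$ has a subgraph $H\in\Hk$. Every proper subgraph of $G$ is $k$-colourable, so $G=H$.
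\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:blocks}]
A block in $\Hk$ forces $\AT(G)>k$. Suppose that there is no such block. By Theorem~\ref{thm:rooted}, we may assume that $G$ has a $k$-edge-connected block $B$. We have just shown that $P_B$ contains a monomial with all exponents less than $k$.

Each component $C$ of $G\sm E(B)$ contains at most one vertex of $B$. By Theorem~\ref{thm:rooted}, $P_C$ contains a monomial with all exponents less than $k$ that does not involve this vertex. The other variables of $P_C$ occur in no other factor of $P_G=\pm P_B\prod_CP_C$, and $P_C$ is homogeneous. So the product of the chosen monomials arises in only one way, and has non-zero coefficient in $P_G$.
\end{proof}

The corollary fails if two $k$-edge-connected blocks are allowed. Take two copies of $K_{k-1}$, and join each of their vertices to a new vertex $h$ by two parallel edges. The resulting graph $G$ is $k$-colourable. Only $h$ is high, so $\lambda(G)\le k$. The polynomial $P_G$ is alternating in the variables of each clique, so each of its monomials has distinct exponents on that clique. If these exponents are less than $k$, then they sum to at most $\binom k2$. Each block has $\binom k2+k-1$ edges. Hence the exponent of $x_h$ is at least $2(k-1)\ge k$, and $\AT(G)>k$.

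\section{Proof of Theorem~\ref{thm:DP}}\label{sec:DP}

All graphs in this section are simple. A \emph{cover} of $G$ consists of a list $L(v)$ for each vertex $v$, and a matching between $L(u)$ and $L(v)$ for each edge $uv$. A \emph{colouring} from the cover chooses a colour from each list so that no two chosen colours are matched. The graph is \emph{DP-$k$-colourable} if it has a colouring from every cover with lists of size $k$. In checking this, we may assume that the lists are $[k]$ and the matchings are perfect.

\begin{proof}[Proof of Theorem~\ref{thm:DP}(i)]
Take adjacent vertices $h$ and $w$, and disjoint copies $B_1,\dots,B_{k-1}$ of $K_k$. Join one vertex $a_i$ of $B_i$ to $w$, and join its other vertices to $h$. The resulting graph $G$ is $2$-connected. Only $h$ is high, so $\lambda(G)\le k$. Giving each $a_i$ the colour of $h$ shows that $G$ is $k$-colourable, so $G\notin\Hk$.

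Now use the integers modulo $k$ as colours. On the edge $a_iw$, match colour $c$ at $a_i$ with colour $c+i$ at $w$. Use the identity matching on every other edge. If $h$ receives $c$, then so does each $a_i$, and no colour remains for $w$.
\end{proof}

For the second part we use the following facts.

\begin{lemma}[Bernshteyn, Kostochka, and Pron~\cite{BKP}]\label{lem:BKP}
Suppose that a connected graph $C$ has no colouring from a cover in which $|L(v)|\ge d_C(v)$ for all $v$. Then
\begin{enumerate}
\item $|L(v)|=d_C(v)$ for all $v$;
\item every block of $C$ is complete or a cycle; and
\item if $v$ is not a cut vertex, then every colour of $v$ is matched to a colour of each neighbour of $v$.
\end{enumerate}
\end{lemma}

We first show that a piece with one high vertex is almost always colourable.

\begin{lemma}\label{lem:DPpiece}
Let $G$ be $3$-connected, with a cover by lists $[k]$ and perfect matchings. Suppose that $G[X]$ is connected, $d(X)\le k$, $h$ is the only high vertex in $X$, and $|V\sm X|\ge2$. Let $\phi$ be a colouring of $G-X$ that does not extend to $G$. For $v\in X$, let $L'(v)$ be the set of colours of $v$ that are not matched to a colour chosen by $\phi$.

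Then $k=3$, and the edges leaving $X$ are three edges with distinct ends $h,a,b\in X$. Moreover, $a$ and $b$ are adjacent to $h$, the lists $L'(h)$, $L'(a)$ and $L'(b)$ have size two, and $L'(h)$ is matched onto each of $L'(a)$ and $L'(b)$.
\end{lemma}
\begin{proof}
For a component $C$ of $G[X]-h$, let $s_C=e(V(C),V\sm X)$. By $3$-connectivity, $s_C\ge2$. Call $c\in L'(h)$ \emph{bad for $C$} if $\phi$, together with the colour $c$ at $h$, does not extend to $C$. Every colour in $L'(h)$ is bad for some component, and
\[
|L'(h)|\ge k-e(h,V\sm X)\ge\sum_Cs_C.
\]
Since $h$ is high, $X\ne\{h\}$. So some component $C$ has $j$ bad colours, where $j\ge s_C\ge2$. Put $s=s_C$.

For each bad colour, Lemma~\ref{lem:BKP} applies to the lists that remain on $C$. Thus every vertex of $C$ has degree $k$ in $G$. If $v\in V(C)$ is adjacent to $h$, then $|L'(v)|=d_C(v)+1$, and each bad colour is matched into $L'(v)$. So $j\le d_C(v)+1$. As $C$ contains a neighbour of $h$, it is not a single vertex.

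Let $B$ be a leaf block of $C$, or $C$ itself if $C$ is a block. It is $\delta$-regular, where $1\le\delta\le k-1$. Call its vertices \emph{inner} if they are not cut vertices of $C$. There are at least $\delta$ inner vertices, and they induce a connected subgraph.

Suppose that $v$ and $w$ are adjacent inner vertices, and only $v$ is adjacent to $h$. By Lemma~\ref{lem:BKP}(iii), for each bad colour the $\delta$ colours that remain at $v$ are those matched to $L'(w)$. So all bad colours are matched to the same colour of $v$, contradicting $j\ge2$. Hence there are two cases.
\begin{itemize}
\item No inner vertex is adjacent to $h$. Then the inner vertices send at least $\delta(k-\delta)\ge k-1$ edges out of $X$.
\item Every inner vertex is adjacent to $h$; we then call $B$ \emph{full}. Each inner vertex sends $k-1-\delta$ edges out of $X$, and this number is positive by $3$-connectivity. So the inner vertices send at least $\delta(k-1-\delta)\ge k-2$ edges out of $X$. Also $j\le\delta+1\le k-1$.
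\end{itemize}

If $C=B$, then $B$ is full and $|V(B)|(k-1-\delta)=s\le j\le\delta+1$. This forces $C\cong K_{k-1}$ and $s=j=k-1$. Otherwise, $C$ has two leaf blocks. As $s\le k<2(k-1)$, one of them is full, so $2(k-2)\le s\le j\le k-1$. This forces $k=3$ and $s=j=2$, and both leaf blocks are full copies of $K_2$.

In either case $s=j=k-1$. Since $d(X)\le k$, there is no other component. So $|L'(h)|=k-1$, and exactly one edge joins $h$ to $V\sm X$. If $C\cong K_{k-1}$, then $d(h)=k$, a contradiction. We are therefore in the second case, and the lemma holds with $a$ and $b$ the inner vertices of the two leaf blocks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:DP}(ii)]
We use induction on the number of high vertices. Fix a cover with lists $[k]$ and perfect matchings.

Suppose first that no vertex other than $h$ is high, and that there is no colouring. For each colour of $h$, Lemma~\ref{lem:BKP} applies to the $2$-connected graph $G-h$. So $G-h$ is complete or a cycle, and all its vertices have degree $k$ in $G$. Hence $G\cong K_{k+1}$, or $k=3$ and $G$ is a wheel with hub $h$. In the latter case, rename colours so that the matchings at $h$ are identities. By Lemma~\ref{lem:BKP}(iii), each matching on the rim preserves $[3]\sm\{c\}$ for every $c\in[3]$, so it is also the identity. Thus $G$ is not $3$-colourable, and the wheel is odd.

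Now suppose that there are at least two high vertices. Let $h$ be an outermost high vertex in a tree $\Gamma$ from Theorem~\ref{thm:GH}. Let $X$ be the complement of the component of $\Gamma-h$ that contains the other high vertices, and let $S$ be the set of edges of $G$ leaving $X$. Then $G[X]$ is connected and $3\le|S|\le k$. Both $X$ and $V\sm X$ have at least three vertices, since more than $k$ edges leave any set of at most two vertices that contains a high vertex. By Menger's Theorem, there are edge-disjoint paths in $G[X]$ from $h$ to the ends of the edges in $S$, one for each edge.

Form $G'$ by replacing $X$ with a clique $\{z_e:e\in S\}$, where $z_e$ becomes the new end of $e$. This graph is simple, and has one fewer high vertex than $G$. Each $z_e$ has degree at most $k$. A path through the clique can be rerouted through $h$ using the paths above, so $\lambda(G')\le k$.

To see that $G'$ is $3$-connected, delete a set $Z$ of at most two vertices. Let $Z'\subseteq V$ be obtained from $Z$ by replacing each $z_e\in Z$ with the end of $e$ in $X$. The graph $G-Z'$ is connected and meets $X$. So every vertex of $V\sm(X\cup Z)$ has a path to $X$ in $G-Z'$. This gives a path in $G'-Z$ to what remains of the clique. Hence $G'-Z$ is connected.

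The graph $G'$ has a high vertex, so it is not $K_{k+1}$. If $k=3$, it also has a triangle of vertices of degree three, so it is not a wheel. By induction, $G'$ is DP-$k$-colourable. In particular, $G-X$ has a colouring from our cover.

We are done if every colouring of $G-X$ extends to $G$. Otherwise, Lemma~\ref{lem:DPpiece} shows that $k=3$, and that the edges of $S$ have ends $h,a,b$ in $X$, with $a$ and $b$ adjacent to $h$. Rename the colours at $a$ and $b$ so that the matchings on $ha$ and $hb$ are identities. Give $G'$ the cover with identity matchings on the new triangle and the existing matchings elsewhere. Let $\phi$ be the restriction to $G-X$ of a colouring of $G'$ from this cover. If $\phi$ did not extend to $G$, then by Lemma~\ref{lem:DPpiece} it would leave the same two colours available at all three vertices of the triangle. This is impossible, so $\phi$ extends to $G$.
\end{proof}

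\end{document}
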